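\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}{}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\nap}{\nabla^{\perp}}
\newcommand{\zb}{{\bar z}}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\grad}{grad}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A short proof of the duality theorem\\ for superconformal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Vlachos proved that a superconformal Euclidean surface admits a
dual superconformal surface exactly when it is S-Willmore. They also
parametrized the dual and used it to recognize the minimal surfaces of the
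three space forms. We give a short elementary proof of their theorem. An
inversion centered at the moving point of the surface flattens the central
sphere, and the search for a second envelope becomes one linear equation.
The fundamental forms of that envelope are then read off from a reflection.
\end{abstract}

An immersion $f\colon M^2\to\R^{n+2}$, $n\geq 2$, of a connected surface,
with second fundamental form $\alpha$ and mean curvature vector $H$, is
\emph{superconformal} when at each point the vectors $\alpha(X,X)$, $|X|=1$,
trace a circle of positive radius. Its \emph{central sphere} $S(p)$ is the
two-dimensional sphere that touches $f$ at $f(p)$ and has mean curvature
vector $H(p)$ there. Both notions belong to Moebius geometry, so we work in
$\Rb^{n+2}=\R^{n+2}\cup\{\infty\}$ and count planes as spheres through
$\infty$. Where $H\neq 0$, the centers of the central spheres form the
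\emph{surface of centers}
$$
g=f+\frac{1}{|H|^2}H.
$$

A \emph{dual} of $f$ is a smooth map $\tf\colon M^2\to\Rb^{n+2}$, not equal
to $f$ on any open set, of one of two kinds. Either it is a constant that
lies on every $S(p)$, or, off a discrete set, it is an immersion that induces
a metric conformal to that of $f$ and has the same central spheres as $f$.
We call it a \emph{dual superconformal surface} if it is constant or is
superconformal off that discrete set.

Rouxel \cite{ro} found that superconformal surfaces in $\R^4$ come in dual
pairs, and Dajczer and Tojeiro \cite{dt} described these pairs by means of
minimal surfaces. In higher codimension a dual need not exist. Extending
Bryant's duality for Willmore surfaces \cite{br}, Ejiri \cite{ej} singled out
the \emph{S-Willmore} surfaces, whose definition is recalled in Section~1,
and Ma \cite{ma} showed that only these can have a dual. For superconformal
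surfaces the complete picture is due to Dajczer and Vlachos \cite{dv}.

To state it, let $N_1^f$ denote the first normal space, spanned by the values
of $\alpha$. The surface is \emph{regular} if $\dim N_1^f$ is constant, and
\emph{locally conformally substantial} if no open piece of it lies in a
hyperplane or a hypersphere.

\begin{theorem}[\cite{dv}]\label{main}
Let $f\colon M^2\to\R^{n+2}$, $n\geq 3$, be superconformal, regular and
locally conformally substantial. A dual superconformal surface $\tf$ exists
if and only if $f$ is S-Willmore, and then it is unique. Where $H\neq 0$ it
is given by
\begin{equation}\label{formula}
\tf=f+\frac{2}{|H|^2}(H)^\Lambda .
\end{equation}
Here $\Lambda$ is the bundle of rank $n-2$ that is normal to $g$ and
orthogonal to the plane bundle $\Pi=N_1^f\cap H^\perp$, and $(H)^\Lambda$ is
the orthogonal projection of $H$ onto $\Lambda$. In addition, the following
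holds up to conformal equivalence:
\begin{itemize}
\item[(i)] $\tf$ is constant if and only if $f$ is minimal in $\R^{n+2}$.
\item[(ii)] $\tf$ is $f$ followed by an inversion and by the reflection
through its center if and only if $f$ is the stereographic image of a minimal
surface in $\Sf^{n+2}$.
\item[(iii)] $\tf$ is $f$ followed by an inversion if and only if $f$ is the
stereographic image of a minimal surface in $\Hy^{n+2}$.
\end{itemize}
\end{theorem}

Our definition of a dual spells out two conventions. The dual must differ
from $f$, and it may have branch points, as is usual for Willmore surfaces
\cite{br}, \cite{mw}. In \cite{dv} the dual is called an immersion, but the
zeros of its conformal factor are not discussed. We prove that they are
isolated, not that they are absent; by uniqueness, no other choice of dual
could remove them. Where $H\neq 0$, as is assumed in \cite{dv}, the dual does
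not pass through $\infty$.

The proof in \cite{dv} builds the dual over the surface of centers and checks
its properties through the structure equations of $g$. Shorter proofs of the
existence of a dual are available in the light cone model, by Ma \cite{ma}
and Burstall \cite{bu}. They pass through the Willmore equation, that is, the
harmonicity of the sphere congruence, and afterwards the superconformality of
the dual, formula (\ref{formula}) and parts (ii) and (iii) remain to be
derived.

The proof given here stays in Euclidean space and uses neither the Willmore
equation nor the equations of Gauss and Ricci. We write the points of $S(p)$
as $f+2\nu/|\nu|^2$, where $\nu$ is a vector with normal component $H$. One
differentiation shows that a second envelope of the central spheres exists
exactly in the S-Willmore case. A second one shows at the same time that this
envelope is conformal, is superconformal and has the same central spheres.
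Parts (i) to (iii) correspond to three explicit choices of $\nu$.

Several ingredients have precedents. The reflection relating two envelopes of
a sphere congruence, and its effect on shape operators, come from the theory
of the Ribaucour transformation; see \cite{dt0} and \cite[Section 4]{bh}. The
reality argument in Proposition \ref{dual} has counterparts in \cite{ma} and
\cite{bu}, and the equation that isolates the branch points corresponds to
\cite[Lemma 2.2]{mw}. The argument for part (i) is the classical one; see
\cite{mw}. The two degenerate cases excluded in Lemma \ref{Lambda} are those
of \cite[Propositions 5 and 6]{dv}. None of these results is assumed below.

\section{Preliminaries}

We collect the basic formulas for a surface in a complex coordinate and then
parametrize its central spheres.
\medskip

Let $z$ be a local complex coordinate for the metric induced by $f$. Inner
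products are extended complex bilinearly, and $\perp$ denotes the component
normal to $f$. Set
$$
E=\<f_z,f_\zb\>>0\quad\text{and}\quad
Q=\alpha(\partial_z,\partial_z)=(f_{zz})^\perp .
$$
Then $\<f_z,f_z\>=0$ and $f_{z\zb}=EH$. For a normal field $\xi$, the
Weingarten formula reads
\begin{equation}\label{wein}
\xi_z+\<\xi,H\>f_z=-E^{-1}\<\xi,Q\>f_\zb+\nap_z\xi .
\end{equation}

The surface is superconformal precisely when $\<Q,Q\>=0$ and $Q$ has no
zeros. In that case $Q$ and $\bar Q$ are linearly independent. As in
\cite{dv}, we say that $f$ is \emph{S-Willmore} if $\nap_\zb Q\in\C Q$. By
the Codazzi equation $\nap_\zb Q=E\nap_zH$, a superconformal surface is
S-Willmore if and only if
\begin{equation}\label{SW}
\nap_zH+tQ=0
\end{equation}
for some function $t$, which is then unique and smooth. The vector field
$t\partial_z+\bar t\partial_\zb$ does not depend on the coordinate.

If the ambient metric is multiplied by $e^{2\phi}$, then $\alpha$ becomes
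$\alpha-\<\,,\>(\grad\phi)^\perp$. Thus $Q$ is unchanged, while $H$ becomes
\begin{equation}\label{change}
e^{-2\phi}\big(H-(\grad\phi)^\perp\big).
\end{equation}
In particular, Moebius transformations preserve superconformality, central
spheres and duality.

If $H(p)\neq 0$, then $S(p)$ consists of the points $f+y$ with
$y\in f_*T_pM\oplus\R H$ and $|H|^2|y|^2=2\<y,H\>$. For $y\neq0$, this says
that the vector $\nu=2y/|y|^2$ satisfies $\nu^\perp=H$. Hence the points of
$S(p)$ other than $f(p)$ are parametrized bijectively by
\begin{equation}\label{param}
\tf=f+\frac{2\nu}{|\nu|^2},\qquad \nu=H+tf_z+\bar tf_\zb,\quad t\in\C .
\end{equation}
This remains true if $H(p)=0$, with $\nu=0$ corresponding to $\tf=\infty$.

For $\nu\neq0$, let $R$ be the linear reflection along $\nu$, that is,
\begin{equation}\label{R}
Rv=v-\frac{2\<v,\nu\>}{|\nu|^2}\nu=v-\<v,\nu\>(\tf-f).
\end{equation}
The Euclidean reflection that exchanges the two points $f(p)$ and $\tf(p)$ of
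$S(p)$ maps $S(p)$ to itself and has linear part $R$. Therefore,
\begin{equation}\label{mirror}
\text{at $\tf(p)$, the sphere $S(p)$ has tangent plane $Rf_*T_pM$
and mean curvature $RH$.}
\end{equation}

\section{The proofs}

A smooth map $\tf\colon M^2\to\Rb^{n+2}$ is called an \emph{envelope} if
$\tf(p)\in S(p)$ and $\tf_*T_pM$ is tangent to $S(p)$ for every $p$. These
conditions are closed and Moebius invariant. In particular, every dual is an
envelope.

\begin{lemma}\label{envelope}
Let $\tf$ be given by (\ref{param}) for a smooth function $t$. The following
are equivalent:
\begin{itemize}
\item[(a)] $\tf$ is an envelope.
\item[(b)] $\nu_z-\<\nu,f_z\>\nu$ is tangent to $f$.
\item[(c)] $t$ satisfies (\ref{SW}).
\end{itemize}
\end{lemma}

\begin{proof}
We have $(\nu_z)^\perp=\nap_zH+tQ+\bar tEH$ and $\<\nu,f_z\>=\bar tE$. Thus
the normal component of the vector in (b) is $\nap_zH+tQ$, and (b) is
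equivalent to (c).

On an open set where $\nu$ vanishes identically, both (a) and (b) hold. By
continuity, it suffices to compare them where $\nu\neq0$. There
$\tf_z=f_z+2|\nu|^{-2}R\nu_z$, so
$$
R\tf_z=f_z+\frac{2}{|\nu|^2}\big(\nu_z-\<\nu,f_z\>\nu\big).
$$
By (\ref{mirror}), $\tf$ is an envelope exactly when $R\tf_z$ is tangent to
$f$, which is (b).
\end{proof}

\begin{proposition}\label{dual}
If $f$ is superconformal, then any envelope $\tf$ that differs from $f$ at
every point is a dual superconformal surface.
\end{proposition}

\begin{proof}
We work locally. After a Moebius transformation we may assume that $f$ and
$\tf$ are both finite, so that $\tf$ has the form (\ref{param}) with
$\nu\neq0$. By (\ref{mirror}), there are functions $b,c$ such that
$$
R\tf_z=bf_z+cf_\zb .
$$
Let $\xi$ be a real normal field of $f$ and set $h=\<\xi,H\>=\<\xi,\nu\>$.
Lemma \ref{envelope}(b) gives $\<\xi,\nu_z\>=h\<\nu,f_z\>$, hence
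$h_z=\<\xi_z+hf_z,\nu\>$. Differentiating $R\xi=\xi-h(\tf-f)$ and using
(\ref{R}), we obtain
\begin{equation}\label{key}
(R\xi)_z=\xi_z+hf_z-h_z(\tf-f)-h\tf_z=R(\xi_z+hf_z)-h\tf_z .
\end{equation}
Now $R\xi$ is orthogonal to $\tf_z$ and $\tf_\zb$. Taking the inner product
of (\ref{key}) with these two vectors and using (\ref{wein}) yields
\begin{align}
\<R\xi,\tf_{zz}\>&=\<\xi,H\>\<\tf_z,\tf_z\>+b\<\xi,Q\>,\label{zz}\\
\<R\xi,\tf_{z\zb}\>&=\<\xi,H\>\<\tf_z,\tf_\zb\>+\bar c\<\xi,Q\>.\label{zzb}
\end{align}
The first two terms of (\ref{zzb}) are real, for every $\xi$. So the
isotropic vector $\bar cQ$ is real, and therefore zero. Thus $c=0$, that is,
$\tf_z=bRf_z$ and $\<\tf_z,\tf_z\>=0$.

Where $b\neq0$, it follows that $\tf$ is a conformal immersion with normal
space $RN_fM$, and (\ref{zz}) and (\ref{zzb}) become
$$
\tilde Q=bRQ\quad\text{and}\quad\tilde H=RH .
$$
By the first equation $\tf$ is superconformal. By the second and
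(\ref{mirror}), its central sphere at $p$ is $S(p)$.

It remains to consider the zeros of $b$. Set $e=Rf_z$, so that $\<e,e\>=0$
and $\<e,\bar e\>=E$. The inner product of
$(be)_\zb=\tf_{z\zb}=(\bar b\bar e)_z$ with $\bar e$ gives
$$
Eb_\zb+\<e_\zb,\bar e\>b=0 .
$$
If $u$ is a local solution of $u_\zb=E^{-1}\<e_\zb,\bar e\>$, then
$b\exp u$ is holomorphic. Since $M^2$ is connected, either $\tf$ is constant
or the zeros of $\tf_*$ are isolated.
\end{proof}

The hypotheses of Theorem \ref{main} other than superconformality are needed
only to identify the bundle $\Lambda$.

\begin{lemma}\label{Lambda}
Let $f$ be as in Theorem \ref{main} and S-Willmore, with $H$ nowhere zero,
and let $\nu$ be given by (\ref{SW}) and (\ref{param}). Then $\Pi$ has rank
two, $g$ is an immersion on an open dense set, and
$$
\Lambda=\R\nu\oplus(N_1^f)^\perp
$$
is the only smooth bundle of rank $n-2$ orthogonal to $g_*TM$ and to $\Pi$.
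Here $(N_1^f)^\perp$ is the complement of $N_1^f$ in the normal bundle of $f$.
\end{lemma}

\begin{proof}
The complexification of $N_1^f$ is spanned by $Q,\bar Q$ and $H$. If its rank
were two, then $H=aQ+\bar a\bar Q$ with $a\neq0$. Since $\nap_zH\in\C Q$ and
$\nap_z\bar Q\in\C\bar Q$, the bundle $N_1^f$ would be parallel. Then
$f_*TM\oplus N_1^f$ would be constant and $f$ would lie in an affine
$4$-space, which is excluded because $n\geq 3$. So $N_1^f$, $\Pi$ and
$\Lambda$ have ranks $3$, $2$ and $n-2$.

Set $r=1/|H|$ and $q=\<H,Q\>$. From (\ref{wein}) and (\ref{SW}) we get
$(r^2)_z=2r^4tq$ and
\begin{equation}\label{gz}
g_z=-r^2\big(qv+t(Q-r^2qH)\big),\quad\text{where}\quad
v=E^{-1}f_\zb-r^2tH .
\end{equation}
Note that $Q-r^2qH\in\Pi\otimes\C$ and $\<v,\nu\>=t-t=0$. Thus $v$ and
$\bar v$ span the complexified orthogonal complement of $\nu$ in
$f_*TM\oplus\R H$, and $\Lambda$ is the orthogonal complement of
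$v,\bar v$ and $\Pi$. By (\ref{gz}), $\Lambda$ is orthogonal to $g_*TM$
everywhere. Moreover, where $q\neq0$, the map $g$ is an immersion and
$\Lambda=(g_*TM+\Pi)^\perp$.

It remains to see that such points are dense. If $q=0$ on an open set, then,
since $\nap_\zb Q\in\C Q$, we have there
$$
0=q_\zb=\<\nap_\zb H,Q\>=-\bar t\<\bar Q,Q\> .
$$
Hence $t=0$, so $g$ and $r$ are locally constant and a piece of $f$ lies in a
hypersphere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is S-Willmore, define $\tf$ by (\ref{param}) with $t$ the solution of
(\ref{SW}). By Lemma \ref{envelope} and Proposition \ref{dual}, it is a dual
superconformal surface. Conversely, any dual is an envelope, and it has the
form (\ref{param}) on the open dense set where it differs from $f$. By Lemma
\ref{envelope}, equation (\ref{SW}) holds on that set. By continuity, $f$ is
S-Willmore and the dual is the map just defined. In particular, the dual is
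unique and differs from $f$ at every point.

Where $H\neq 0$, Lemma \ref{Lambda} gives
$$
(H)^\Lambda=\frac{\<H,\nu\>}{|\nu|^2}\nu=\frac{|H|^2}{|\nu|^2}\nu ,
$$
so (\ref{param}) is the same as (\ref{formula}).

To prove (i), suppose that $\tf$ is constant and send its value to $\infty$
by a Moebius transformation. Then $\nu=0$, hence $H=\nu^\perp=0$. Conversely,
if $H=0$, then $t=0$ solves (\ref{SW}), so $\nu=0$ and $\tf=\infty$.

To prove (ii) and (iii), normalize the sphere of inversion to be the unit
sphere. The two conditions on the dual then read $\tf=-kf/|f|^2$, with $k=1$
and $k=-1$, respectively. Stereographic projection turns the metrics of
$\Sf^{n+2}$ and $\Hy^{n+2}$ into
$$
\frac{4|dx|^2}{(k+|x|^2)^2}.
$$
For $k=-1$, either side of the unit sphere is a model of $\Hy^{n+2}$, and the
inversion exchanges the two isometrically. By (\ref{change}), $f$ is a
minimal surface for this metric if and only if $k+|f|^2$ has no zeros and
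\begin{equation}\label{minimal}
\nu_k^\perp=H,\quad\text{where}\quad \nu_k=\frac{-2f}{k+|f|^2}.
\end{equation}
This vector field satisfies
\begin{equation}\label{nuk}
f+\frac{2\nu_k}{|\nu_k|^2}=-\frac{kf}{|f|^2}
\quad\text{and}\quad
(\nu_k)_z-\<\nu_k,f_z\>\nu_k=\frac{-2f_z}{k+|f|^2}.
\end{equation}
If the dual is $-kf/|f|^2$, then $k+|f|^2$ has no zeros because $\tf\neq f$
everywhere. The first identity in (\ref{nuk}) gives $\nu=\nu_k$, and
(\ref{minimal}) follows. Conversely, if (\ref{minimal}) holds, then $\nu_k$
has the form required in (\ref{param}), and by the second identity it
satisfies Lemma \ref{envelope}(b). Hence $f$ is S-Willmore with $\nu=\nu_k$,
and its dual is $-kf/|f|^2$.
\end{proof}

\section{The codimension two case}

The first paragraph of the last proof applies to every superconformal
surface, so it also yields the duality found by Rouxel.

\begin{corollary}[\cite{ro}]
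Every superconformal surface $f\colon M^2\to\R^4$ has a unique dual
superconformal surface.
\end{corollary}

\begin{proof}
Differentiating $\<Q,Q\>=0$ gives $\<\nap_\zb Q,Q\>=0$. In a normal bundle of
rank two, the vectors orthogonal to the isotropic vector $Q$ are its
multiples. Hence $f$ is S-Willmore.
\end{proof}

\begin{thebibliography}{99}

\bibitem{br} R. Bryant, \emph{A duality theorem for Willmore surfaces.}
J. Differential Geom. \textbf{20} (1984), 23--53.

\bibitem{bu} F. Burstall, \emph{On conformal Gauss maps.} arXiv:1904.02574.

\bibitem{bh} F. Burstall and U. Hertrich-Jeromin, \emph{The Ribaucour
transformation in Lie sphere geometry.} arXiv:math/0407244.

\bibitem{dt0} M. Dajczer and R. Tojeiro, \emph{Commuting Codazzi tensors and
the Ribaucour transformation for submanifolds.} Results Math. \textbf{44}
(2003), 258--278.

\bibitem{dt} M. Dajczer and R. Tojeiro, \emph{All superconformal surfaces in
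$\R^4$ in terms of minimal surfaces.} Math. Z. \textbf{261} (2009), 869--890.

\bibitem{dv} M. Dajczer and T. Vlachos, \emph{The dual superconformal
surface.} arXiv:1401.1291.

\bibitem{ej} N. Ejiri, \emph{Willmore surfaces with a duality in $S^N(1)$.}
Proc. London Math. Soc. \textbf{57} (1988), 383--416.

\bibitem{ma} X. Ma, \emph{Isothermic and S-Willmore surfaces as solutions to
a problem of Blaschke.} Results Math. \textbf{48} (2005), 301--309.

\bibitem{mw} X. Ma and C. Wang, \emph{Willmore surfaces of constant M\"obius
curvature.} arXiv:math/0609057.

\bibitem{ro} B. Rouxel, \emph{Harmonic spheres of a submanifold in Euclidean
space.} Proc. of the 3rd Congress of Geometry, Thessaloniki (1991), 357--364.

\end{thebibliography}
\end{document}
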